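\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\title{Minimax-optimal adaptive quantum detector tomography\\ with and without an ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive probe states are known to reduce the infidelity of quantum detector tomography to $O(1/N)$ for a fixed detector, where $N$ is the number of probes. In this paper, we determine the smallest infidelity that can be guaranteed for all detectors with $n$ outcomes in dimension $d\ge3$. Up to absolute constants, it is $\min\{1,\sqrt{nd^3/N},\,n^2d^3/N\}$. The cost of high precision is therefore quadratic in the number of outcomes, and adaptivity does not improve the order until $N$ reaches $n^3d^3$. We attain this rate with an explicit algorithm that has $O(\log\log N)$ steps and assumes nothing about ranks or spectral gaps. We also show that a $d$-dimensional entangled ancilla lowers the optimal infidelity to $\min\{1,nd^3/N\}$. In contrast, for $n\le2^d$ an ancilla of dimension at most $(1-\gamma)d$, with $\gamma>0$ fixed, gives no improvement in order.
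\end{abstract}

\section{Introduction}

Every quantum experiment ends with a measurement, and its conclusions are only as reliable as the model of the measuring device. Quantum detector tomography (QDT) supplies this model by sending known probe states into the device and recording the outcomes. It underlies quantum state tomography (QST) and quantum process tomography, both of which presuppose a calibrated detector. Our subject is the number of probes that QDT requires when accuracy is measured by infidelity.

Detectors have been reconstructed by maximum likelihood \cite{fiu}, by convex optimization \cite{lun} and by two-stage linear regression \cite{wang}. Building on adaptive QST \cite{mahler}, Xiao, Wang, Dong and Zhang \cite{xiao} proposed a two-step scheme whose second set of probes is aligned with the estimated eigenvectors of the detector. They showed that it improves the infidelity from $O(1/\sqrt N)$ to $O(1/N)$. Ref.~\cite{xiao2} covered degenerate spectra and gave a necessary and sufficient condition for this scaling. Both works consider a fixed detector as $N\to\infty$. They do not determine how the hidden constant depends on the dimension $d$, the number $n$ of outcomes, or the small eigenvalues of the detector.

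Finite-sample results exist in related settings. Ref.~\cite{zam} proved that non-adaptive QDT needs $\Theta((d^3+nd^2)/\varepsilon^2)$ probes to reach operational distance $\varepsilon$. For QST, adaptive single-copy measurements reach infidelity $\varepsilon$ with $d^3/\varepsilon$ copies, up to logarithmic factors \cite{chen}. Ref.~\cite{afham} transferred such guarantees to channels through their Choi states, and Ref.~\cite{co} obtained nearly tight bounds in diamond distance. These channel protocols use an entangled ancilla. Ancillas were proposed for detector calibration in \cite{dariano}. Ref.~\cite{das} showed that they do not help in estimating a single detector parameter, and left open how much they help with many parameters.

In this paper, we find the minimax infidelity of QDT up to constant factors, as summarized in Table~\ref{tab}. The main finding is the term $n^2d^3/N$. The scheme of \cite{xiao} repeats its second step for every outcome, and so divides its resources by $n$. We prove that no ancilla-free protocol can avoid this loss. The small eigenvalues belonging to an outcome are visible only to probes near its kernel, and the probe must be chosen before the outcome is known. A maximally entangled probe lets this choice be made afterwards, which saves a factor $\min\{n,1/\varepsilon\}$. For a detector on two or more qubits with $n\le2^d$, the saving is lost when a single qubit is removed from the ancilla. All results are analytical.

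\begin{table}[ht]
\centering
\caption{Optimal orders for $d\ge3$, $N\ge nd^3$ and small $\varepsilon$. The ancilla has dimension $d_A$. In the third row $\gamma$ is fixed, $d\ge2/\gamma$ and $n\le2^d$.}\label{tab}
\medskip
\begin{tabular}{lll}
\hline
Protocols & Minimax infidelity & Probes for infidelity $\varepsilon$\\
\hline
Non-adaptive, any $d_A$ & $\sqrt{nd^3/N}$ & $nd^3/\varepsilon^2$\\
Adaptive, no ancilla & $\min\{\sqrt{nd^3/N},\,n^2d^3/N\}$ & $d^3\min\{n/\varepsilon^2,\,n^2/\varepsilon\}$\\
Adaptive, $d_A\le(1-\gamma)d$ & $\min\{\sqrt{nd^3/N},\,n^2d^3/N\}$ & $d^3\min\{n/\varepsilon^2,\,n^2/\varepsilon\}$\\
Adaptive, $d_A\ge d$ & $nd^3/N$ & $nd^3/\varepsilon$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:pre} formulates the problem and states the main theorem. Section~\ref{sec:up} gives the multi-step algorithm and its error analysis. Section~\ref{sec:low} proves the matching lower bounds, and Section~\ref{sec:con} concludes.

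Notation: We write $\|\cdot\|$ for the operator norm of a matrix and the 2-norm of a vector, and $\|\cdot\|_F$ for the Frobenius norm. The relation $A\ge0$ stands for positive semidefiniteness. For Hermitian $A$, the matrix $A_+$ is obtained by replacing its negative eigenvalues with zero. The imaginary unit is $\ii$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum detectors and probing protocols}

A detector is a positive-operator-valued measure (POVM) $\{P_i\}_{i=1}^n$ on $\C^d$, so that $P_i\ge0$ and $\sum_iP_i=I$. Throughout, $n\ge2$ and $d\ge2$.

A protocol consists of $N$ \emph{shots}. In each shot, a pure state is prepared on $\C^d\otimes\C^{d_A}$ and its first factor enters the detector. After the outcome $i$ is read, the ancilla is measured with a finite POVM that may depend on $i$. No quantum system is kept between shots. Ordinary QDT is the case $d_A=1$. In an \emph{adaptive} protocol, the settings of a shot may depend on a random seed and on all earlier outcomes. In a \emph{non-adaptive} protocol they depend only on the seed. The seed also accounts for mixed probe states. At the end, the protocol outputs a POVM $\{\hat P_i\}$.

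Splitting the ancilla POVM into rank-one elements can only help the protocol. For a probe $|\Psi\rangle$ and an ancilla element $|w\rangle\langle w|$, put $v=(I\otimes\langle w|)|\Psi\rangle$. A shot is then described by vectors $v_{iz}\in\C^d$, where $z$ is the ancilla outcome, such that
\begin{equation}\label{shot}
\Pr(i,z)=v_{iz}^\dagger P_iv_{iz},\qquad \sum_zv_{iz}v_{iz}^\dagger=\sigma\quad\text{for every }i.
\end{equation}
Here $\sigma$ is the reduced probe state, and its rank is at most $d_A$.

\subsection{Evaluation indices}

For $P,Q\ge0$, define
\[
D(P,Q)=\min\|K-K'\|_F,\qquad \beta(P,Q)=\min\|K-K'\|,
\]
where both minima are over square matrices with $K^\dagger K=P$ and $K'^\dagger K'=Q$. These factors are unique up to a unitary on the left. Hence one factor may be fixed at will, and $D$ and $\beta$ obey the triangle inequality. The first is the Bures distance, and the second is its operator-norm analogue \cite{ksw}.

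The usual fidelity of POVM elements and the modified fidelity of \cite{xiao} are
\[
F_0(Q,P)=\frac{\big[\Tr\sqrt{\sqrt QP\sqrt Q}\big]^2}{\Tr P\,\Tr Q},\qquad
F(Q,P)=F_0(Q,P)-\frac{[\Tr(P-Q)]^2}{d^2},
\]
with $F_0=0$ if $P$ or $Q$ vanishes. With $t=\Tr P$ and $t'=\Tr Q$, the standard formula for the Bures distance reads
\begin{equation}\label{bures}
D^2(P,Q)=t+t'-2\sqrt{tt'F_0(Q,P)}.
\end{equation}
We use the inequalities $\|\sqrt P-\sqrt Q\|^2\le\|P-Q\|$ \cite[Theorem X.1.1]{bhatia} and $\||K|-|K'|\|_F\le\sqrt2\|K-K'\|_F$ \cite{araki}, where $|K|=\sqrt{K^\dagger K}$. The second one gives
\begin{equation}\label{ay}
\|\sqrt P-\sqrt Q\|_F^2\le2D^2(P,Q).
\end{equation}
If $H$ is Hermitian and $P\ge0$, no eigenvalue of $H$ is below $-\|H-P\|$. The first inequality therefore gives
\begin{equation}\label{pos}
\beta^2(P,H_+)\le\|P-H_+\|\le2\|P-H\|.
\end{equation}

We consider four indices for the whole detector:
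\begin{align*}
L_0&=\sum_i\frac{\Tr P_i}{d}\big(1-F_0(\hat P_i,P_i)\big),&
L_1&=\sum_i\frac{\Tr P_i}{d}\big(1-F(\hat P_i,P_i)\big),\\
L_C&=\frac1d\sum_iD^2(P_i,\hat P_i),&
L_W&=\max_\sigma\sum_iD^2\big(\sqrt\sigma P_i\sqrt\sigma,\sqrt\sigma\hat P_i\sqrt\sigma\big).
\end{align*}
The first two average the element infidelities with weights that sum to one. The third is the squared Bures distance between the Choi states of the two detectors. The last, a maximum over density matrices, is the squared Bures distance between their outputs for the worst input, entangled inputs included. For states, the squared Bures distance lies between the infidelity and twice the infidelity.

\begin{lemma}\label{lem:index}
We have $L_0\le L_1\le5L_C$ and $L_0\le L_C\le L_W\le2$.
\end{lemma}
\begin{proof}
Minimizing the right side of \eqref{bures} over the number $t'$ gives $t(1-F_0)\le D^2$, so $L_0\le L_C$. Also $(\sqrt t-\sqrt{t'})^2\le D^2$, and hence $(t-t')^2\le4dD^2$ for $t,t'\le d$. Thus $0\le L_1-L_0\le4L_C$. The choice $\sigma=I/d$ gives $L_C\le L_W$, and the squared Bures distance between states is at most $2$.
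\end{proof}

It is thus enough to prove upper bounds for $L_W$ and lower bounds for $L_0$.

\subsection{Problem formulation and main result}

\begin{problem}
Given a class of protocols with $N$ shots and an index $L$, find the order of the minimax infidelity $\mathcal R=\inf\sup\E L$. The infimum is over the class, and the supremum is over all $n$-outcome detectors on $\C^d$.
\end{problem}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\nu=nd^3/N$, and let $L$ be any of $L_0,L_1,L_C,L_W$.
\begin{enumerate}
\item[(i)] For non-adaptive protocols with any $d_A$, $\mathcal R\asymp\min\{1,\sqrt\nu\}$.
\item[(ii)] For adaptive protocols with $d_A=1$, $\mathcal R\asymp\min\{1,\sqrt\nu,n\nu\}$.
\item[(iii)] Let $0<\gamma<1$, $d\ge2/\gamma$ and $n\le2^d$. For adaptive protocols with $d_A\le(1-\gamma)d$, the order is the same as in (ii), with constants depending only on $\gamma$.
\item[(iv)] For adaptive protocols with $d_A\ge d$, $\mathcal R\asymp\min\{1,\nu\}$.
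\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. The case $d=2$ is treated in Remark~\ref{rem:qubit}.

\section{Multi-step adaptive quantum detector tomography}\label{sec:up}

\subsection{The algorithm}

The algorithm has $k$ steps and maintains estimates $Q_1,\dots,Q_n\ge0$. Assume $N\ge2^k$. Step $j$ uses $N_j$ shots, where
\[
N_1=\lfloor N/2\rfloor,\qquad N_j=\lfloor2^{j-k-2}N\rfloor\quad(2\le j\le k).
\]
These numbers sum to at most $N$. We put $\kappa=n$ for the ancilla-free version, and $\kappa=1$ for the version with $d_A=d$.

\emph{Step 1.} Use independent Haar-random probes $\psi_t\in\C^d$, with outcomes $i_t$. Form the least-squares estimate \cite{guta,zam}
\begin{equation}\label{ls}
\tilde P_i=\frac1{N_1}\sum_{t:\,i_t=i}\big(d(d+1)\psi_t\psi_t^\dagger-dI\big),
\end{equation}
and set $Q_i=(\tilde P_i)_+$.

\emph{Step $j\ge2$.} For each $i$, take any orthonormal eigenbasis $\{|r\rangle\}$ of $Q_i$. Let $\mathcal F_i$ consist of the $M=d(2d-1)$ states
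\[
|r\rangle\quad(1\le r\le d),\qquad \psi_{rs}^l=\frac{|r\rangle+\ii^l|s\rangle}{\sqrt2}\quad(r<s,\ l=0,1,2,3).
\]
Their projectors sum to $(2d-1)I$. The shots are performed as follows.
\begin{itemize}
\item Without an ancilla, draw $i$ and $\psi\in\mathcal F_i$ uniformly and probe with $\psi$. Record a \emph{hit} of $(i,\psi)$ if the outcome equals $i$.
\item With an ancilla, probe with a maximally entangled state. On outcome $i$, measure the ancilla with $\{\bar\psi\bar\psi^\dagger/(2d-1)\}_{\psi\in\mathcal F_i}$, where the bar denotes complex conjugation. Record a hit of the observed pair $(i,\psi)$.
\end{itemize}
In both versions, a shot hits $(i,\psi)$ with probability $p_\psi/(\kappa M)$, where $p_\psi=\psi^\dagger P_i\psi$. Let $\hat p_\psi$ be $\kappa M/N_j$ times the number of such hits. Define the Hermitian matrix $\tilde P_i$ in the chosen basis by
\begin{equation}\label{inv}
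(\tilde P_i)_{rr}=\hat p_{|r\rangle},\qquad(\tilde P_i)_{rs}=\frac12\sum_{l=0}^3\ii^{-l}\hat p_{\psi_{rs}^l}\quad(r<s),
\end{equation}
and replace $Q_i$ by $(\tilde P_i)_+$. This $\tilde P_i$ is unbiased, because
\begin{equation}\label{prob}
p_{\psi_{rs}^l}=\tfrac12\big[(P_i)_{rr}+(P_i)_{ss}\big]+\operatorname{Re}\big[\ii^l(P_i)_{rs}\big].
\end{equation}

\emph{Output.} Let $S=\sum_iQ_i$. Return $\hat P_i=S^{-1/2}Q_iS^{-1/2}$ if $S$ is invertible, and $\hat P_i=I/n$ otherwise.

\begin{remark}
The sets $\mathcal F_i$ are the generalized Pauli basis states of \cite{xiao} with four phases in place of two. The extra phases keep the noise of the diagonal entries out of the off-diagonal ones. The final normalization is that of \cite{wang}. Repeatedly adapting an experiment to the current estimate is also a known idea, used for example in \cite{chen,kamath,bittel}.
\end{remark}

\subsection{Error analysis of one step}

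The next two lemmas use standard concentration arguments and are proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_{N'}$ be independent and identically distributed Hermitian $d\times d$ matrices. Suppose that $N'\,\E|u^\dagger Y_1u|^q\le\frac{q!}2vb^{q-2}$ for all unit vectors $u$ and all integers $q\ge2$. Then $Z=\sum_t(Y_t-\E Y_t)$ satisfies $\E\|Z\|^2\le C(dv+d^2b^2)$.
\end{lemma}

\begin{lemma}\label{lem:first}
If $\nu\le1$, then after Step 1 we have $\E\sum_i\beta^2(P_i,Q_i)\le C\sqrt\nu$.
\end{lemma}

The following proposition shows that a later step contracts the error, whatever the quality of the current estimate. Thus no failure event has to be excluded.

\begin{proposition}\label{prop:step}
Condition on the data before Step $j\ge2$. Let $Q$ and $Q'$ be the estimates of $P=P_i$ before and after this step, and put $\zeta^2=\kappa dM/N_j$. Then
\[
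\E\,\beta^2(P,Q')\le C\big(\zeta\,\beta(P,Q)+\zeta^2\big).
\]
\end{proposition}
\begin{proof}
Write $\beta=\beta(P,Q)$, and choose $K$ with $K^\dagger K=P$ and $\|K-\sqrt Q\|=\beta$. In the basis $\{|r\rangle\}$, let
\[
\Gamma=\sqrt Q+(\beta+\zeta)I=\operatorname{diag}(\delta_1,\dots,\delta_d).
\]
Then $\delta_r\ge\zeta$ and $P_{rr}=\|K|r\rangle\|^2\le\delta_r^2$. Define the Hermitian matrix $Z$ by $Z_{rs}=(\tilde P-P)_{rs}/(\delta_r+\delta_s)$, so that $\tilde P-P=\Gamma Z+Z\Gamma$.

We first bound $Z$. By \eqref{inv}, $Z=\sum_t(Y_t-\E Y_t)$, where $Y_t$ depends only on shot $t$. For a unit vector $u$, the value of $u^\dagger Y_tu$ is $(\zeta^2/d)c_\psi$ if the shot hits $(i,\psi)$, and zero otherwise. The coefficients are
\[
c_{|r\rangle}=\frac{|u_r|^2}{2\delta_r},\qquad c_{\psi_{rs}^l}=\frac{\operatorname{Re}(\ii^{-l}\bar u_ru_s)}{\delta_r+\delta_s},
\]
and so $|c_\psi|\le1/(2\zeta)$. By \eqref{prob}, $\sum_lp_{\psi_{rs}^l}=2(P_{rr}+P_{ss})\le2(\delta_r+\delta_s)^2$. Therefore
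\[
N_j\,\E(u^\dagger Y_tu)^2=\frac{\zeta^2}d\sum_\psi c_\psi^2p_\psi
\le\frac{\zeta^2}d\Big(\frac14\sum_r|u_r|^4+2\sum_{r<s}|u_r|^2|u_s|^2\Big)\le\frac{\zeta^2}d.
\]
Lemma~\ref{lem:conc} applies with $v=\zeta^2/d$ and $b=\zeta/(2d)$, and gives $\E\|Z\|^2\le C\zeta^2$.

Next, let $B=\Gamma-K$, so that $\|B\|\le2\beta+\zeta$. Since $\Gamma=K+B=K^\dagger+B^\dagger$, we have
\[
\tilde P=P'-Z^2+B^\dagger Z+ZB,\qquad P'=(K+Z)^\dagger(K+Z)\ge0.
\]
By definition $\beta(P,P')\le\|Z\|$. By \eqref{pos}, $\beta^2(P',Q')\le2\|Z\|^2+4\|B\|\|Z\|$. The triangle inequality now gives
\[
\beta^2(P,Q')\le6\|Z\|^2+8(2\beta+\zeta)\|Z\|.
\]
Taking expectations proves the claim.
\end{proof}

\subsection{Infidelity of the final estimate}

\begin{lemma}\label{lem:norm}
The output satisfies $L_W\le4e$, where $e=\sum_i\beta^2(P_i,Q_i)$.
\end{lemma}
\begin{proof}
Choose $K_i$ with $K_i^\dagger K_i=Q_i$ and $\|K_i-\sqrt{P_i}\|=\beta(P_i,Q_i)$. Stack the $K_i$ into an $nd\times d$ matrix $K$, and the $\sqrt{P_i}$ into $V$. Then $V^\dagger V=I$, $K^\dagger K=S$ and $\|K-V\|\le\sqrt e$. Hence every singular value of $K$ is within $\sqrt e$ of $1$.

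If $S$ is singular, then $e\ge1$ and the claim follows from $L_W\le2$. Otherwise $\hat K=KS^{-1/2}$ satisfies $\|\hat K-K\|=\|I-S^{1/2}\|\le\sqrt e$, and its blocks satisfy $\hat K_i^\dagger\hat K_i=\hat P_i$. By the definition of $D$,
\[
L_W\le\max_\sigma\|(\hat K-V)\sqrt\sigma\|_F^2=\|\hat K-V\|^2\le4e.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:up}
For every detector, the algorithm with $k=1$ gives $\E L_W\le C\sqrt\nu$ if $\nu\le1$. If $\kappa^2\nu\le1$ and $2^k\le N$, the algorithm with $k$ steps gives
\begin{equation}\label{ksteps}
\E L_W\le\frac C\kappa\,(\kappa^2\nu)^{1-2^{-k}},
\end{equation}
with $C$ independent of $k$. In this range, $k=\lceil\log_2\log_2N\rceil$ steps give $\E L_W\le C\kappa\nu$.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:first} and~\ref{lem:norm}. For the second, let $e_j$ be the value of $\E\sum_i\beta^2(P_i,Q_i)$ after Step $j$, and put $w_j=2^{k-j+4}\kappa\nu$. For $j\ge2$ we have $N_j\ge2^{j-k-3}N$ and $M\le2d^2$, so $n\zeta^2\le w_j$. Summing Proposition~\ref{prop:step} over $i$ and applying the Cauchy--Schwarz inequality gives
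\[
e_j\le C_1\big(\sqrt{w_je_{j-1}}+w_j\big)
\]
for an absolute constant $C_1\ge1$. Let $y_j=\max\{1,e_j/w_j\}$. Since $w_{j-1}=2w_j$, we obtain $y_j\le3C_1\sqrt{y_{j-1}}$, and hence $y_k\le9C_1^2\,y_1^{2^{1-k}}$. Lemma~\ref{lem:first} gives $y_1\le C(\kappa^2\nu)^{-1/2}$. Thus
\[
e_k\le w_ky_k\le C\kappa\nu\,(\kappa^2\nu)^{-2^{-k}},
\]
and Lemma~\ref{lem:norm} yields \eqref{ksteps}.

Finally, $\nu\le1$ implies $N\ge16$. For $k=\lceil\log_2\log_2N\rceil$ we then have $2^k\le N$ and $(\kappa^2\nu)^{-2^{-k}}\le N^{2^{-k}}\le2$.
\end{proof}

\begin{remark}
Without an ancilla and for $N\ge n^3d^3$, two steps guarantee infidelity $Cn^{5/4}d^{9/4}N^{-3/4}$ for all detectors. Five steps guarantee the optimal order for $N\le2^{32}$. We do not claim that \eqref{ksteps} is optimal for a fixed $k\ge2$.
\end{remark}

\section{Optimality of the probe strategies}\label{sec:low}

\subsection{A family of difficult detectors}

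Let $m=n-1$ and let $h$ be an integer with $1\le h\le d/2$. Take orthogonal projectors $R_1,\dots,R_m$ of rank $d-h$, and let $E_i$ be a $d\times h$ isometry onto $\ker R_i$. For $0<\lambda,\tau\le1$ and Hermitian $h\times h$ matrices $X_1,\dots,X_m$, define
\begin{equation}\label{family}
A_i=\frac{2I+\tau\tanh X_i}3,\qquad
P_i=\frac{R_i+\lambda E_iA_i^2E_i^\dagger}{2m},\qquad
P_n=I-\sum_{i=1}^mP_i.
\end{equation}
Since $I/3\le A_i\le I$, this is a detector with $P_n\ge I/2$. Its unknown part sits in the small eigenvalues of $P_1,\dots,P_m$.

To a shot \eqref{shot}, with zero vectors omitted, we assign the index
\begin{equation}\label{phi}
\Phi=\sum_{i=1}^m\sum_z\frac{\|v_{iz}\|^4}{\|R_iv_{iz}\|^2+\lambda\|v_{iz}\|^2}.
\end{equation}
It measures how close the shot comes to all the kernels at once. The next proposition reduces the lower bounds to estimates of $\Phi$. Its proof is a van Trees argument \cite{gl}. Bounding the trace of the Fisher information of each shot goes back to \cite{gm}, and was used recently in \cite{co,keskin}.

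We draw the $X_i$ independently with density proportional to $\exp(-h\Tr X_i^2)$. The $R_i$ may also be random, independently of the $X_i$ and of the seed.

\begin{proposition}\label{prop:low}
Let $\lambda\le\lambda_0=1/108$. Suppose that $\E\Phi\le\bar\Phi$ for every shot of a protocol, and that
\begin{equation}\label{cond}
6N\tau^2\lambda^2\bar\Phi\le m^2h^3.
\end{equation}
Then some detector of the form \eqref{family} has $\E L_0\ge\tau^2\lambda h/(2592\,d)$.
\end{proposition}
\begin{proof}
Gradients are taken in $X=(X_1,\dots,X_m)$ with respect to the Frobenius inner product.

\emph{a) Information in one shot.} We have $A_i^2=g(X_i)$ for a smooth scalar function with $|g'|\le\tau$. In an eigenbasis of $X_i$, the derivative of $g(X_i)$ multiplies each entry by a divided difference of $g$ \cite[Section V.3]{bhatia}. Hence the gradient of $u^\dagger A_i^2u$ has norm at most $\tau\|u\|^2$.

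For an outcome $(i,z)$ with $i\le m$, vector $v=v_{iz}$ and probability $p$, it follows that
\[
\|\nabla p\|_F^2\le\frac{\tau^2\lambda^2\|v\|^4}{4m^2},\qquad
p\ge\frac{\|R_iv\|^2+\lambda\|E_i^\dagger v\|^2/9}{2m}\ge\frac{\|R_iv\|^2+\lambda\|v\|^2}{18m}.
\]
For $i=n$ we have $\|\nabla p\|_F^2\le\tau^2\lambda^2\|v\|^4/(4m)$ and $p\ge\|v\|^2/2$. Since $\sum_z\|v_{iz}\|^2=1$ and $\Phi\ge1/2$, summing over all outcomes gives
\[
\sum\frac{\|\nabla p\|_F^2}p\le\frac{\tau^2\lambda^2}m\Big(\frac92\Phi+\frac12\Big)\le\frac{6\tau^2\lambda^2\Phi}m.
\]
Let $f$ be the probability of the observed outcome sequence given $X$, the seed and the projectors. Then $\nabla\log f$ is a sum of $N$ terms, each with mean zero given $X$ and the past. These terms are orthogonal in expectation, so \eqref{cond} gives $\E\|\nabla\log f\|_F^2\le mh^3$.

\emph{b) Error in estimating $\Theta=(\tanh X_1,\dots,\tanh X_m)$.} Wick's formula gives $\E\Tr X_i^2=h/2$ and $\E\Tr X_i^4=(2h^3+h)/(4h^2)\le3h/4$. Since $x\tanh x\ge x^2-x^4/3$, we have $\E\Tr(X_i\tanh X_i)\ge h/4$.

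Let $\pi$ be the density of $X$, and put $\Xi=\nabla\log(\pi f)=-2hX+\nabla\log f$. Because $\nabla\log f$ has mean zero given $X$,
\[
\E\|\Xi\|_F^2\le2mh^3+mh^3=3mh^3,\qquad \E\langle\Theta,\Xi\rangle\le-mh^2/2.
\]
For each outcome sequence, $f$ and $\nabla f$ are bounded, so $\int\nabla(\pi f)\,dX=0$. Thus $\E\langle T,\Xi\rangle=0$ for every bounded function $T$ of the outcomes, the seed and the projectors. The Cauchy--Schwarz inequality yields
\begin{equation}\label{vt}
\E\|T-\Theta\|_F^2\ge\frac{(mh^2/2)^2}{3mh^3}=\frac{mh}{12}.
\end{equation}

\emph{c) Conversion to infidelity.} Let $t_i=\Tr P_i$ and $t_0=(d-h+4\lambda h/9)/(2m)$. For $i\le m$, both numbers lie in $[(d-h)/(2m),\,d/(2m)]$, and $|t_i-t_0|\le\tau\lambda h/(2m)$. Put $Q_i=t_0\hat P_i/\Tr\hat P_i$, or $Q_i=t_0I/d$ if $\hat P_i=0$. By \eqref{bures} and $d-h\ge h$,
\begin{align}
D^2(P_i,Q_i)&\le(\sqrt{t_i}-\sqrt{t_0})^2+2\sqrt{t_it_0}\big(1-F_0(\hat P_i,P_i)\big)\notag\\
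&\le\frac{\tau^2\lambda^2h}{8m}+3t_i\big(1-F_0(\hat P_i,P_i)\big).\label{resc}
\end{align}
Define $T_i$ by $E_i^\dagger\sqrt{Q_i}E_i=\sqrt{\lambda/(2m)}\,(2I+\tau T_i)/3$. It is bounded because $\Tr Q_i=t_0$. Since $E_i^\dagger\sqrt{P_i}E_i=\sqrt{\lambda/(2m)}\,A_i$, inequality \eqref{ay} gives
\[
D^2(P_i,Q_i)\ge\frac{\tau^2\lambda}{36m}\|T_i-\tanh X_i\|_F^2.
\]
Summing over $i\le m$ and using \eqref{vt} and \eqref{resc}, we obtain
\[
\frac{\tau^2\lambda h}{432}\le\frac{\tau^2\lambda^2h}8+3d\,\E L_0.
\]
For $\lambda\le1/108$, the first term on the right is at most half of the left side. The claimed bound thus holds on average over the family, and hence for some member of it.
\end{proof}

\subsection{Probe states without an ancilla}

We always have $\Phi\le m/\lambda$. Without an ancilla, a suitable choice of kernels replaces this product by a sum.

\begin{proposition}\label{prop:grid}
Let $d\ge3$ and $h=\lfloor d/3\rfloor$. There are projectors $R_1,\dots,R_m$ of rank $d-h$ such that $\Phi\le C(m+1/\lambda)$ for all $\lambda$ and all shots with $d_A=1$.
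\end{proposition}
\begin{proof}
Let $\ell=\lceil m^{1/3}\rceil$, and choose distinct points $y_1,\dots,y_m$ of $\{0,1/\ell,\dots,(\ell-1)/\ell\}^3$. To a point $y=(y^1,y^2,y^3)$ assign the vector $w=(1,\,y^1+\ii y^2,\,y^3)^T$, and put $u_i=w_i/\|w_i\|$. The trace distance $\operatorname{dist}(u,u')=\sqrt{1-|u^\dagger u'|^2}$ between pure states is a metric. Lagrange's identity and $\|w_i\|^2\le4$ give
\[
\operatorname{dist}^2(u_i,u_j)=\frac{\sum_{r<s}|w_{i,r}w_{j,s}-w_{i,s}w_{j,r}|^2}{\|w_i\|^2\|w_j\|^2}\ge\frac{\|y_i-y_j\|^2}{16},
\]
where we kept only the terms with $r=1$.

Write $\C^d=(\C^3\otimes\C^h)\oplus\C^{d-3h}$, and let $R_i$ have kernel $u_i\otimes\C^h$. When $d_A=1$, all $v_{iz}$ are multiples of the probe $\psi$. Hence
\[
\Phi=\sum_i\frac1{\|R_i\psi\|^2+\lambda}=\sum_i\frac1{1-u_i^\dagger\varrho u_i+\lambda}.
\]
Here $\varrho\ge0$ is the reduction to $\C^3$ of the first component of $\psi$, and $\Tr\varrho\le1$. The last sum is increasing and convex in $\varrho$, so it is largest at some pure state $\varrho=\phi\phi^\dagger$.

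Let $u_j$ be a nearest point to $\phi$. Its term is at most $1/\lambda$. For $i\ne j$, the triangle inequality gives
\[
\operatorname{dist}(u_i,\phi)\ge\tfrac12\operatorname{dist}(u_i,u_j)\ge\|y_i-y_j\|/8.
\]
At most $26r^2$ grid points are at maximum-norm distance $r/\ell$ from $y_j$. Therefore
\[
\Phi\le\frac1\lambda+\sum_{r=1}^{\ell-1}26r^2\,\frac{64\ell^2}{r^2}\le\frac1\lambda+1664\,\ell^3,
\]
and $\ell^3\le8m$ finishes the proof.
\end{proof}

\subsection{Probe states with a small ancilla}

With an ancilla, the protocol may choose a vector in the support of $\sigma$ after it sees the outcome. We therefore need kernels that no subspace of moderate dimension comes close to too often. Such families are robust versions \cite{apers} of the subspace designs of \cite{gx}. Appendix~\ref{app:design} proves existence for the parameters needed here.

\begin{lemma}\label{lem:design}
For $0<\gamma<1$ and $J=\lceil4/\gamma\rceil$, there is $\theta=\theta(\gamma)\in(0,1/2]$ with the following property. For $d\ge2/\gamma$, $m\le2^d$ and $h=\lfloor\gamma d/2\rfloor$, there are projectors $R_1,\dots,R_m$ of rank $d-h$ such that
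\[
\sum_i\dim W_i\le J\dim W
\]
whenever $W$ is a subspace with $\dim W\le(1-\gamma)d$, and the $W_i\subseteq W$ are subspaces with $\|R_iv\|\le\theta\|v\|$ for all $v\in W_i$.
\end{lemma}

\begin{proposition}\label{prop:anc}
For these projectors, every shot with $d_A\le(1-\gamma)d$ has $\Phi\le16\theta^{-2}(m+J/\lambda)$.
\end{proposition}
\begin{proof}
Put $\eta=\theta/4\le1/8$. The terms of \eqref{phi} with $\|R_iv_{iz}\|>\eta\|v_{iz}\|$ contribute at most $m/\eta^2$. Let $\sigma_i$ be the sum of $v_{iz}v_{iz}^\dagger$ over the remaining $z$. These terms contribute at most $\lambda^{-1}\sum_i\Tr\sigma_i$, so it suffices to prove $\sum_i\Tr\sigma_i\le J/\eta^2$.

Let $H_i=2I-R_i/\eta^2$. Each remaining vector satisfies $\|v\|^2\le v^\dagger H_iv$. Since $0\le\sigma_i\le\sigma$, we can write $\sigma_i=\sqrt\sigma B_i\sqrt\sigma$ with $0\le B_i\le I$. Thus
\begin{equation}\label{layer}
\Tr\sigma_i\le\Tr(\sigma_iH_i)\le\Tr\big[(\sqrt\sigma H_i\sqrt\sigma)_+\big]=\int_0^\infty\dim U_i(t)\,dt,
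\end{equation}
where $U_i(t)$ is spanned by the eigenvectors of $\sqrt\sigma H_i\sqrt\sigma$ with eigenvalues above $t$.

Fix $t>0$. Let $W(t)$ be spanned by the eigenvectors of $\sigma$ with eigenvalues above $\eta^2t$, so that $\dim W(t)\le d_A$. For nonzero $y\in U_i(t)$, the vector $v=\sqrt\sigma y$ satisfies
\[
2\|v\|^2-\|R_iv\|^2/\eta^2>t\|y\|^2.
\]
Hence $v\ne0$, $\|R_iv\|\le\sqrt2\eta\|v\|$ and $t\|y\|^2\le2\|v\|^2$. The projection $v'$ of $v$ onto $W(t)$ obeys $\|v-v'\|^2\le\eta^2t\|y\|^2\le2\eta^2\|v\|^2$. It follows that $v'\neq0$ and
\[
\|R_iv'\|\le\frac{2\sqrt2\eta}{1-\sqrt2\eta}\|v'\|\le\theta\|v'\|.
\]
The linear map $y\mapsto v'$ is therefore injective, and its image is an admissible subspace $W_i$ in Lemma~\ref{lem:design}. So $\sum_i\dim U_i(t)\le J\dim W(t)$. Since $\int_0^\infty\dim W(t)\,dt=\Tr\sigma/\eta^2=1/\eta^2$, the claim follows from \eqref{layer}.
\end{proof}

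\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Lemma~\ref{lem:index} throughout. For the upper bounds, any output suffices if $\nu>1$. Otherwise, apply Theorem~\ref{thm:up}. Taking $k=1$ gives (i), and also gives (ii) and (iii) when $n^2\nu>1$. Taking $k=\lceil\log_2\log_2N\rceil$ gives (ii) and (iii) when $n^2\nu\le1$, with $\kappa=n$. It gives (iv) with $\kappa=1$.

For the lower bounds, apply Proposition~\ref{prop:low} with $\tau=1$. In each case $m\asymp n$ and $h\asymp d$, with constants depending on $\gamma$ in (iii). Hence $\E L_0$ is at least a constant times $\lambda$, and it remains to choose $\lambda$ satisfying \eqref{cond}.

For (i), take $h=\lfloor d/3\rfloor$ and Haar-random projectors. The vectors $v_{iz}$ of a non-adaptive protocol are independent of them. For a fixed unit vector $v$, the variable $\|R_iv\|^2$ has the $\mathrm{Beta}(d-h,h)$ distribution, so
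\[
\E\|R_iv\|^{-2}=\frac{d-1}{d-h-1}\le2.
\]
Thus $\bar\Phi=2m$, and we may take $\lambda=\min\{\lambda_0,\sqrt{mh^3/(12N)}\}$.

For (ii) and (iii), Propositions~\ref{prop:grid} and~\ref{prop:anc} give $\bar\Phi=C_2(m+1/\lambda)$, where $C_2$ is absolute in (ii) and depends only on $\gamma$ in (iii). We may take
\[
\lambda=\min\Big\{\lambda_0,\ \sqrt{\frac{mh^3}{12C_2N}},\ \frac{m^2h^3}{12C_2N}\Big\}.
\]

For (iv), take $h=\lfloor d/2\rfloor$, any projectors, $\bar\Phi=m/\lambda$ and $\lambda=\min\{\lambda_0,mh^3/(6N)\}$.
\end{proof}

The detectors used above have eigenvalues that shrink with $N$. The factor $n^2$ also appears near a fixed full-rank detector. It therefore constrains the constant in any locally uniform $O(1/N)$ guarantee.

\begin{corollary}
For $d\ge3$ there is a detector $\{P_i^*\}$ with positive definite elements that has the following property. For every $N\ge n^3d^3$ and every adaptive protocol with $d_A=1$, some detector with $\max_i\|P_i-P_i^*\|\le\sqrt\nu$ has $\E L_0\ge cn^2d^3/N$.
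\end{corollary}
\begin{proof}
Use the projectors of Proposition~\ref{prop:grid} and $\lambda=\lambda_0/m$, so that $\bar\Phi\le Cm$. Let $\{P_i^*\}$ be the detector \eqref{family} with $X=0$, which does not depend on $\tau$. Condition \eqref{cond} holds for $\tau^2=c'm^3h^3/N\le1$, where $c'\le1$ is a small absolute constant. Every member of the family then satisfies $\|P_i-P_i^*\|\le\tau\lambda\le\sqrt\nu$, and Proposition~\ref{prop:low} gives the claim.
\end{proof}

\begin{remark}\label{rem:qubit}
For $d=2$, Theorem~\ref{thm:up} and the proof of (iv) are unchanged. In Proposition~\ref{prop:grid}, take $h=1$, a two-dimensional grid with $\ell=\lceil\sqrt m\rceil$, and $w=(1,\,y^1+\ii y^2)^T$. The shells now contain at most $8r$ points, so $\Phi\le1/\lambda+Cm\log n$. Proposition~\ref{prop:low} gives
\[
\mathcal R\ge c\min\Big\{1,\sqrt{\frac n{N\log n}},\frac{n^2}N\Big\}
\]
for adaptive ancilla-free protocols. Thus (ii) holds for qubits within a factor $\sqrt{\log n}$, and $\mathcal R\asymp n^2/N$ for $N\ge n^3\log n$.
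\end{remark}

\section{Conclusion}\label{sec:con}

We have determined the minimax infidelity of QDT in terms of the dimension, the number of outcomes and the number of probes. Without an ancilla, infidelity $\varepsilon$ costs $\Theta(d^3\min\{n^2/\varepsilon,n/\varepsilon^2\})$ probes for $d\ge3$, and iterating a generalized Pauli basis step attains this order. A full ancilla reduces the cost to $\Theta(nd^3/\varepsilon)$. For $n\le2^d$, an ancilla that is smaller by a constant factor leaves the order unchanged. The analysis assumes exact probe preparation and no quantum memory between shots. It does not settle the logarithmic factor for qubits, the optimal rate for a fixed number of steps, or the cost with an incomplete ancilla when $d_A/d\to1$ or $n>2^d$.

\appendix

\section{Proofs of Lemmas~\ref{lem:conc} and~\ref{lem:first}}\label{app:conc}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
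Under the stated moment condition, Bernstein's inequality \cite[Theorem 2.10]{blm} gives
\[
\Pr\big(|u^\dagger Zu|>\sqrt{2vt}+bt\big)\le2\mathrm e^{-t}
\]
for every unit vector $u$ and every $t>0$. The unit sphere of $\C^d$ has a $1/4$-net with at most $9^{2d}\le\mathrm e^{5d}$ points, and $\|Z\|$ is at most twice the maximum of $|u^\dagger Zu|$ on this net \cite[Sections 4.2 and 4.4]{ver}. Hence, for $s>0$,
\[
\Pr\big(\|Z\|>2\sqrt{2v(5d+s)}+2b(5d+s)\big)\le2\mathrm e^{-s}.
\]
Integrating this tail bound proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
For Haar-random $\psi$ we have
\[
\E\,\psi^\dagger P\psi=\frac{\Tr P}d,\qquad \E\big[(\psi^\dagger P\psi)\psi\psi^\dagger\big]=\frac{P+(\Tr P)I}{d(d+1)}.
\]
Thus \eqref{ls} is unbiased. Let $Y_t$ be the contribution of shot $t$ to $\tilde P_i$, and let $u$ be a unit vector. Applying H\"older's inequality to each eigenvector of $P_i$ gives
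\[
\E\big[(\psi^\dagger P_i\psi)|u^\dagger\psi|^{2q}\big]\le\Tr P_i\;\E|u^\dagger\psi|^{2q+2}
=\frac{(q+1)!\,\Tr P_i}{d(d+1)\cdots(d+q)}.
\]
Since $|x-y|^q\le x^q+y^q$ for $x,y\ge0$, it follows for $q\ge2$ that
\[
\E|N_1u^\dagger Y_tu|^q\le\frac{\Tr P_i}d\,d^q\big((q+1)!+1\big)\le\frac{\Tr P_i}d\,q!\,(2d)^q.
\]
Lemma~\ref{lem:conc} applies with $v=8d\Tr P_i/N_1$ and $b=2d/N_1$. Together with \eqref{pos}, it gives
\[
\E\,\beta^2(P_i,Q_i)\le C\Big(\sqrt{d^2\Tr P_i/N_1}+d^2/N_1\Big).
\]
Now sum over $i$, using $\sum_i\sqrt{\Tr P_i}\le\sqrt{nd}$, $N_1\ge N/4$ and $\nu\le1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:design}}\label{app:design}

Let $G_1,\dots,G_m$ be independent $(d-h)\times d$ matrices with independent standard complex Gaussian entries, scaled to variance $1/d$. Let $R_i$ project onto $(\ker G_i)^\perp$, which almost surely has dimension $d-h$. By the standard norm bound \cite[Theorem 4.4.5]{ver}, there is an absolute constant $C_0\ge1$ with $\Pr(\|G_i\|>C_0)\le2^{-d-2}$. Thus all $\|G_i\|\le C_0$ with probability at least $3/4$. On this event, $\|G_iv\|\le C_0\|R_iv\|$ for every $v$.

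Suppose that this event occurs and that the conclusion fails for a subspace $W$ of dimension $w\ge1$. After shrinking the $W_i$, their dimensions $j_i$ sum to exactly $Jw$. Choose isometries $V:\C^w\to\C^d$ and $F_i:\C^{j_i}\to\C^w$ such that $V$ has range $W$ and $VF_i$ has range $W_i$. Then $\|G_iVF_i\|\le C_0\theta$.

By comparing volumes, the set of isometries $\C^a\to\C^b$ contains a $\theta$-net in operator norm with at most $(3/\theta)^{2ab}$ elements. Replacing $V$ and $F_i$ by nearest net points $V'$ and $F_i'$ gives
\begin{equation}\label{bad}
\|G_iV'F_i'\|\le3C_0\theta\quad\text{for all }i.
\end{equation}

We now bound the unconditional probability of \eqref{bad}. For fixed net points, the $Jw$ columns of the matrices $G_iV'F_i'$ are independent complex Gaussian vectors in $\C^{d-h}$ with covariance $I/d$. Their density is at most $(d/\pi)^{d-h}$, and $d-h\ge d/2$. Hence each has norm at most $3C_0\theta$ with probability at most
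\[
\frac{(9dC_0^2\theta^2)^{d-h}}{(d-h)!}\le(7C_0\theta)^{2(d-h)}.
\]
There are at most $m^{Jw}\le2^{dJw}$ choices of $(j_1,\dots,j_m)$. For a given $w$, the probability that \eqref{bad} holds for some choice of dimensions and net points is therefore at most
\[
2^{dJw}\,(3/\theta)^{2dw+2Jw^2}\,(7C_0\theta)^{2(d-h)Jw}.
\]
Since $d-h-w\ge\gamma d/2$ and $J\ge4/\gamma$, the exponent of $\theta$ is
\[
2Jw(d-h-w)-2dw\ge\gamma dJw/2.
\]
The probability is thus at most $(C\theta^{\gamma/2})^{dJw}$. Choose $\theta\le1/2$ with $C\theta^{\gamma/2}\le1/4$. The sum over $w\ge1$ is then at most $1/3$, so the projectors have the required property with probability at least $3/4-1/3>0$.\hfill$\square$

\end{document}
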